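\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{algorithm,algorithmic,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\softO}{\widetilde{\mathcal{O}}}
\newcommand{\epsobj}{\varepsilon_{\mathrm{obj}}}
\newcommand{\epsppr}{\varepsilon_{\mathrm{ppr}}}
\newcommand{\Lpar}{L_{\mathrm{par}}}
\newcommand{\trans}{\mathsf{T}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\inner}[2]{\langle}{\rangle}{#1,\,#2}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
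\newcommand{\va}{\bm a}\newcommand{\vb}{\bm b}\newcommand{\ve}{\bm e}
\newcommand{\vg}{\bm g}\newcommand{\vn}{\bm n}\newcommand{\vp}{\bm p}
\newcommand{\vq}{\bm q}\newcommand{\vs}{\bm s}\newcommand{\vu}{\bm u}
\newcommand{\vw}{\bm w}\newcommand{\vx}{\bm x}\newcommand{\vy}{\bm y}
\newcommand{\vz}{\bm z}\newcommand{\vzero}{\bm 0}
\newcommand{\vomega}{\bm\omega}\newcommand{\vzeta}{\bm\zeta}
\newcommand{\vpi}{\bm\pi}\newcommand{\one}{\mathbf 1}
\newcommand{\hx}{\widehat{\bm x}}\newcommand{\hpi}{\widehat{\bm\pi}}
\newcommand{\mA}{\bm A}\newcommand{\mD}{\bm D}\newcommand{\mG}{\bm G}
\newcommand{\mH}{\bm H}\newcommand{\mI}{\bm I}\newcommand{\mM}{\bm M}
\newcommand{\mQ}{\bm Q}\newcommand{\mW}{\bm W}
\newcommand{\gB}{\mathcal B}\newcommand{\gS}{\mathcal S}
\newcommand{\gT}{\mathcal T}

\title{A Single-Loop Proof of Deterministic\\
Local Acceleration for Regularized PageRank}
\author{Claude}
\date{Autonomous unpublished manuscript}

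\begin{document}
\maketitle

\begin{abstract}
Regularized personalized PageRank can be computed deterministically in
$\softO(1/(\rho\sqrt\alpha))$ local work, for teleportation parameter
$\alpha$ and regularizer $\rho$. Zhou proved this in September 2026 with a
staged method that projects onto a box with a mass cap. We give a short,
self-contained proof of the theorem, with all of its guarantees and one
logarithmic factor less work.

The algorithm is one run of an accelerated gradient recurrence whose
threshold decays geometrically to its target. Its only projection is the
positive part. One energy inequality, applied to the regularized and the
unregularized optimum, gives convergence and a response bound. Summing the
update over its support then shows that $K$ iterations scan total volume at
most $4K/\rho$. A dictionary is the only data structure needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

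A local algorithm for personalized PageRank (PPR) starts at a seed vertex
and must finish in time that does not depend on the size of the graph. The
push method of \citet{andersen2006local} does so with work proportional to
$1/\alpha$, where $\alpha$ is the teleportation parameter. Momentum reduces
the number of iterations to about $1/\sqrt\alpha$, but its usual analysis
says nothing about how much of the graph an iteration touches.

\paragraph{Regularized PageRank and the acceleration theorem.}
Adding a weighted $\ell_1$ penalty with parameter $\rho$ to the PageRank
quadratic gives regularized PPR (RPPR). Its minimizer is supported on volume
at most $1/\rho$, and proximal gradient approximates it in
$\softO(1/(\alpha\rho))$ work \citep{fountoulakis2019variational}.
Improving this to $\softO(1/(\rho\sqrt\alpha))$ was posed as an open problem
by \citet{fountoulakis2022open}. The main theorem of
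\citet[Theorem~2]{zhou2026accelerated} achieves the improvement with a
deterministic algorithm. That theorem is the subject of this paper.

\paragraph{The obstacle to a short proof.}
Accelerated iterates can leave the optimal support, so a proof has to bound
the volume of these excursions. Zhou halves the regularizer in stages. Each
stage needs a baseline that lies below the next optimum and has an entrywise
small residual, and ends with a repair that restores this invariant. Within
a stage, iterates are projected onto a box with a mass cap. The cap couples
the coordinates, so each projection needs a search in an augmented tree.
Excursions are charged to a slack margin outside the support of another
regularized optimum. We show that all of these components can be removed.

\paragraph{Our contributions.}
\begin{itemize}[leftmargin=*]
\item \textbf{A simpler algorithm and proof.}
Theorem~\ref{thm:main} gives every guarantee of Zhou's theorem, in the same
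model and parameter range, for a single-loop algorithm. The proof uses only
linear algebra and first-order optimality conditions.
\item \textbf{Slightly stronger bounds.}
The squared logarithm in the work bound becomes a single logarithm. For a
seed distribution on $h$ vertices, the deterministic work improves from
$\softO((h+1/\rho)/\sqrt\alpha)$ \citep[Appendix~C]{zhou2026accelerated} to
$\softO(h+1/(\rho\sqrt\alpha))$ (Corollary~\ref{cor:seeds}).
\end{itemize}

\paragraph{Why the method remains local.}
Iteration $k$ uses the threshold $\lambda_k=\alpha(\rho+\chi^k)$, where
$1-\chi$ is of order $\sqrt\alpha$. We measure the iterates against the
\emph{unregularized} solution. This comparator does not move when the
threshold does, so one induction covers the whole run. It shows that the
response term, which drives the excursions, has squared norm at most
$2\alpha\lambda_k$. By Cauchy--Schwarz, this term adds mass at most
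$\sqrt{2\alpha\lambda_kV}$ to a support of volume $V$, while thresholding
removes mass $\lambda_kV$. Hence $V=\bigO(\alpha/\lambda_k)=\bigO(1/\rho)$
on average. The threshold also decays no faster than the stored history,
so a vertex can become active only next to the current support.

\subsection{Related work}

\paragraph{The deterministic theorem.}
To our knowledge, the only earlier proof is that of
\citet{zhou2026accelerated}, and ours builds on its ideas. We keep its
accelerated step and its key device: a second energy in the metric of the
PageRank matrix, centered at the unregularized solution and controlled by
the signs of the off-diagonal entries (Lemmas~14 and~15 there). Our volume
estimate is a shortened form of its selected-flow argument (Theorem~16
there). The dyadic step size, common scaling and final downward shift also
appear in that paper. What is new is that the orthant alone supports the
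second energy, that this energy tolerates a moving threshold, that the
threshold itself pays for the scanned volume, and that the schedule makes
discovery local. Table~\ref{tab:comparison} compares the two proofs. We
invoke none of the earlier lemmas.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\caption{Components of the two proofs. Here $K$ counts iterations and $r$
is the regularizer of a stage.}
\label{tab:comparison}
\medskip
\begin{tabular}{@{}lll@{}}
\toprule
Component & \citet{zhou2026accelerated} & This paper\\
\midrule
Continuation & Stages, baselines and repairs & One decaying threshold\\
Projection & Box with a mass cap & Positive part\\
Volume charge & Path monotonicity and a slack margin & Mass of the iterate\\
Cumulative volume & $76K/r$ in each stage & $4K/\rho$ in total\\
Finding the support & Search in an augmented tree & Neighbors of the last support\\
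\bottomrule
\end{tabular}
\end{table}

\paragraph{Active-set algorithms.}
\citet{martinezrubio2023accelerated} and \citet{wei2026simple} solve
restricted problems on growing sets and pay for each expansion.
\citet{cui2026accelerating}, and Zhou in a second algorithm, bound the
number of expansions by $\softO(1/\sqrt\alpha)$. Both call randomized
solvers for symmetric diagonally dominant (SDD) systems, and Cui et al.\
note that a deterministic solver adds a subpolynomial factor.
\citet{li2026nearly} obtain degree-normalized PPR error $\varepsilon$ in
$\varepsilon^{-1-o(1)}$ expected work, treating SDD solves as an idealized
exact primitive. These results do not state a deterministic bound with
polylogarithmic overhead at the scale considered here.

\paragraph{Classical acceleration and continuation.}
The recurrence is a form of the method of \citet{nesterov2004} in which the
auxiliary sequence is projected, as in \citet{auslender2006}. Our proof of
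the energy inequality completes a square in the manner of primal--dual
analyses \citep{chambolle2011}. \citet{xiao2013} and \citet{lin2014} lower
an $\ell_1$ penalty in stages to keep least-squares iterates sparse, under
restricted eigenvalue assumptions. Storing the averaged sequence implicitly
is standard in accelerated coordinate descent \citep{lee2013}.

\paragraph{Organization.}
Section~\ref{sec:problem} states the model and the theorem, and
Section~\ref{sec:geometry} records the basic facts about the optimum.
Section~\ref{sec:method} contains the algorithm and the proof.
Section~\ref{sec:consequences} treats PPR approximation and general seeds.

\section{Problem Formulation and Main Result}\label{sec:problem}

The normalization and cost model are those of \citet{zhou2026accelerated}.

\subsection{Graph and optimization problems}

Fix a connected simple unweighted undirected graph on $n\geq2$ vertices,
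with adjacency matrix $\mA$, degrees $d_i\geq1$ and diagonal degree matrix
$\mD$. A vertex set $\gS$ has volume $\vol(\gS)=\sum_{i\in\gS}d_i$, and
$\partial\gS$ is the set of its neighbors outside $\gS$. The symbols $\leq$,
$|\cdot|$ and $[\,\cdot\,]_+$ act entrywise, and $\preceq$ is the Loewner
order. For symmetric $\mH\succeq\vzero$ we write
$\norm{\vx}_{\mH}^2=\vx^\trans\mH\vx$.

Let $\vs$ be the indicator vector of a seed vertex $v$, and let
$0<\alpha\leq1$. Define
\[
 \mQ:=\frac{1+\alpha}{2}\mI-\frac{1-\alpha}{2}\mD^{-1/2}\mA\mD^{-1/2},
 \qquad \vb:=\alpha\mD^{-1/2}\vs,
 \qquad \vomega:=\mD^{1/2}\one .
\]
The matrix $\mD^{-1/2}\mA\mD^{-1/2}$ is nonnegative, has zero diagonal and
spectrum in $[-1,1]$, and fixes $\vomega$. Therefore
\begin{equation}\label{eq:basic}
 \alpha\mI\preceq\mQ\preceq\mI,\qquad
 \mI-\mQ\geq\vzero,\qquad
 \mQ\vomega=\alpha\vomega,\qquad
 |\mQ|\vomega=\vomega .
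\end{equation}
We call $\vomega^\trans\vx$ the \emph{mass} of $\vx$. The source satisfies
\begin{equation}\label{eq:source}
 \vzero\leq\vb\leq\alpha\vomega,\qquad \vomega^\trans\vb=\alpha .
\end{equation}
For $\rho\geq0$, the RPPR objective
\[
 F_\rho(\vx):=\tfrac12\vx^\trans\mQ\vx-\vb^\trans\vx
              +\alpha\rho\,\vomega^\trans|\vx|
\]
is strongly convex. Let $\vx_\rho^*$ be its minimizer over $\R^n$ and put
$\gS_\rho^*:=\supp\vx_\rho^*$. In particular $\vx_0^*=\mQ^{-1}\vb$, and
$\vpi:=\mD^{1/2}\vx_0^*$ is the lazy PPR vector.

\subsection{Local access and computational cost}

An algorithm is given $v$, the numerical parameters, and access to degrees
and adjacency lists. It learns other labels only by reading those lists, and
the graph is not preprocessed. \emph{Work} counts each adjacency entry read
(with repetition), degree query, arithmetic operation, comparison, memory
access and output word. Arithmetic is exact and a scalar takes one word. A
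vector $\vx$ is represented by its nonzero \emph{densities} $x_i/\omega_i$,
with their labels and degrees. No square roots are computed. For an
objective tolerance $\epsobj>0$, put
\[
 \Lpar:=\log\frac{2}{\alpha\rho\min\{1,\epsobj\}} .
\]

\subsection{Main result}

\begin{theorem}[Deterministic local acceleration]\label{thm:main}
Let $0<\alpha\leq1$, $0<\rho<1/d_v$ and $\epsobj>0$. The output $\hx$ of
Algorithm~\ref{alg:main} satisfies
\[
 \vzero\leq\hx\leq\vx_\rho^*,\qquad
 F_\rho(\hx)-F_\rho(\vx_\rho^*)\leq\epsobj,\qquad
 \vol(\supp\hx)\leq1/\rho,
\]
and also $\vzero\leq\vb-\mQ\hx\leq2\alpha\rho\vomega$. The algorithm is
deterministic, stores $\bigO(\Lpar/(\rho\sqrt\alpha))$ words, and has total
work
\[
 \bigO\!\left(\frac{\Lpar}{\rho\sqrt\alpha}
   \log\!\left(2+\frac{\Lpar}{\rho\sqrt\alpha}\right)\right).
\]
If $\rho\geq1/d_v$, then $\vx_\rho^*=\vzero$, and the algorithm returns it
in constant work.
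\end{theorem}

\section{Stieltjes Signs and Mass}\label{sec:geometry}

The off-diagonal entries of $\mQ$ are nonpositive. Together with
\eqref{eq:basic} and \eqref{eq:source}, this gives two properties of the
residual of every $\vx\geq\vzero$:
\begin{align}
 (\vb-\mQ\vx)_i&\geq0\quad\text{whenever }x_i=0,\label{eq:sign}\\
 \vomega^\trans(\vb-\mQ\vx)&=\alpha(1-\vomega^\trans\vx)\leq\alpha.
 \label{eq:mass}
\end{align}
They imply the following known facts \citep{fountoulakis2019variational},
which are all that we need about the optimum.

\begin{lemma}[Optimality and support volume]\label{lem:optimum}
For every $\rho\geq0$, we have $\vx_\rho^*\geq\vzero$. The slack
$\vw:=\mQ\vx_\rho^*-\vb+\alpha\rho\vomega$ is nonnegative and vanishes on
$\gS_\rho^*$, and
\[
 \vomega^\trans\vx_\rho^*+\rho\vol(\gS_\rho^*)\leq1 .
\]
\end{lemma}
\begin{proof}
The signs of $\mQ$ and $\vb$ give $F_\rho(|\vx|)\leq F_\rho(\vx)$, so the
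unique minimizer is nonnegative. On the nonnegative orthant, $F_\rho$ is a
quadratic whose gradient at $\vx_\rho^*$ is $\vw$, and the claims about
$\vw$ are its optimality conditions. Thus $\vb-\mQ\vx_\rho^*$ equals
$\alpha\rho\vomega$ on $\gS_\rho^*$. It is nonnegative elsewhere by
\eqref{eq:sign}, so its mass is at least $\alpha\rho\vol(\gS_\rho^*)$. Now
apply \eqref{eq:mass}.
\end{proof}

\section{Single-Loop Accelerated Continuation}\label{sec:method}

\subsection{The algorithm}

Starting from $\theta=1/2$, halve $\theta$ while $\theta^2>\alpha$. Then
$\alpha/4\leq\theta^2\leq\alpha$. Set
\[
 \chi:=1-\theta,\qquad
 \mM:=\frac{\mQ-\theta^2\mI}{1-\theta^2},\qquad
 \mW:=\mI-\mM=\frac{\mI-\mQ}{1-\theta^2}.
\]
When $\theta^2=\alpha$, the matrix $\mW$ is the symmetrized lazy random
walk. In general, $\mQ$, $\mM$ and $\mW$ commute, and \eqref{eq:basic} gives
\begin{equation}\label{eq:MW}
 \vzero\preceq\mM\preceq\mQ,\qquad
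 \vzero\preceq\mW\preceq\mI,\qquad
 \mW\geq\vzero,\qquad
 \mW\vomega\leq\vomega .
\end{equation}
The thresholds are
\begin{equation}\label{eq:threshold}
 \lambda_k:=\alpha(\rho+\chi^k),\qquad\text{so that}\qquad
 \lambda_k-\chi\lambda_{k-1}=\theta\alpha\rho\geq0 .
\end{equation}
Let $\vz_0=\vy_0=\vzero$, and for $k\geq1$ let
\begin{equation}\label{eq:iteration}
 \begin{aligned}
 \va_k&=\chi\theta\mW\vz_{k-1}-\chi\mM\vy_{k-1}+\vb-\lambda_k\vomega,\\
 \vz_k&=[\va_k]_+/\theta,\\
 \vy_k&=\chi\vy_{k-1}+\theta\vz_k .
 \end{aligned}
\end{equation}
The iterate $\vz_k$ determines which vertices are scanned, and we write
$\gS_k:=\supp\vz_k$ and $V_k:=\vol(\gS_k)$. The running average $\vy_k$ is
never formed explicitly.

\begin{algorithm}[ht]
\caption{Single-loop accelerated local RPPR}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Local graph access, seed $v$, parameters $\alpha,\rho,\epsobj$
\STATE If $\rho d_v\geq1$, return $\vzero$.
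\STATE Compute $\theta$ and $\chi$, and set
       $\delta:=\alpha\rho\min\{1,\epsobj\}/2$.
\STATE Run \eqref{eq:iteration}, as implemented in
       Section~\ref{sec:implementation}, up to the first $K$ with
       $8\chi^K\leq\delta^2$.
\RETURN $\hx:=[\vz_K-\delta\vomega]_+$.
\end{algorithmic}
\end{algorithm}

\subsection{One energy inequality and cumulative local work}
\label{sec:analysis}

Let $\vn_k:=[-\va_k]_+$ be the amount added by taking the positive part.
Then
\begin{equation}\label{eq:normal}
 \theta\vz_k=\va_k+\vn_k,\qquad \vn_k\geq\vzero,\qquad
 \vn_k\text{ vanishes on }\gS_k .
\end{equation}

\begin{lemma}[Energy comparison]\label{lem:energy}
Fix $\mG\in\{\mI,\mQ\}$ and $\vu\in\R^n$, and put
$\vg_k:=\vb-\mQ\vu-\lambda_k\vomega+\vn_k$. Suppose that numbers
$\beta_0,\beta_1,\dots$ satisfy $\beta_0\geq\norm{\vu}_{\mG\mQ}^2$ and, for
all $k\geq1$,
\[
 \beta_k\geq\chi\beta_{k-1},\qquad
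 \beta_k\geq\inner{\mG(\vz_k-\vu)}{\vg_k}.
\]
Then for all $k\geq0$,
\[
 E_k:=\theta^2\norm{\vz_k-\vu}_{\mG}^2+\norm{\vy_k-\vu}_{\mG\mM}^2
 \leq2\beta_k .
\]
\end{lemma}
\begin{proof}
The matrices $\mG\mQ$, $\mG\mM$ and $\mG\mW$ are products of commuting
positive semidefinite matrices, so they are symmetric and positive
semidefinite. Since $\theta^2\mI\preceq\mQ$ and $\mM\preceq\mQ$, we have
$E_0\leq2\norm{\vu}_{\mG\mQ}^2\leq2\beta_0$.

For $k\geq1$, write
\[
 \vzeta^+:=\theta(\vz_k-\vu),\qquad
 \vzeta:=\chi\theta(\vz_{k-1}-\vu),\qquad
 \ve:=\chi(\vy_{k-1}-\vu).
\]
We have
$\chi\theta\mW-\chi\mM=\chi\theta\mI-(1-\theta^2)\mM=\theta\mI-\mQ$.
Hence \eqref{eq:iteration} and \eqref{eq:normal} become
\[
 \vzeta^+=\mW\vzeta-\mM\ve+\vg_k,\qquad \vy_k-\vu=\ve+\vzeta^+ .
\]
Substitute for $\vg_k$ and expand, using $\mM+\mW=\mI$:
\begin{align*}
 E_k-2\inner{\mG\vzeta^+}{\vg_k}
 &=\norm{\vzeta^+}_{\mG}^2+\norm{\ve+\vzeta^+}_{\mG\mM}^2
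   -2\inner{\mG\vzeta^+}{\vzeta^+-\mW\vzeta+\mM\ve}\\
 &=\norm{\ve}_{\mG\mM}^2+\norm{\vzeta}_{\mG\mW}^2
   -\norm{\vzeta^+-\vzeta}_{\mG\mW}^2\\
 &\leq\norm{\ve}_{\mG\mM}^2+\norm{\vzeta}_{\mG}^2=\chi^2E_{k-1}.
\end{align*}
By induction,
$E_k\leq2\chi^2\beta_{k-1}+2\theta\beta_k\leq2(\chi+\theta)\beta_k=2\beta_k$.
\end{proof}

We apply the lemma once at each of the two optima $\vx_\rho^*$ and
$\vx_0^*$.

\begin{proposition}[Convergence and response]\label{prop:bounds}
For all $k\geq0$,
\begin{align}
 \norm{\vz_k-\vx_\rho^*}_2^2&\leq8\chi^k,\label{eq:convergence}\\
 \norm{\mM(\vy_k-\vx_0^*)}_2^2&\leq2\alpha\lambda_k.\label{eq:response}
\end{align}
\end{proposition}
\begin{proof}
For \eqref{eq:convergence}, take $\mG=\mI$, $\vu=\vx_\rho^*$ and
$\beta_k=\alpha\chi^k$. Lemma~\ref{lem:optimum} gives $\vw^\trans\vu=0$ and
$\vomega^\trans\vu\leq1$. With \eqref{eq:source}, it follows that
$\norm{\vu}_{\mQ}^2=(\vb-\alpha\rho\vomega)^\trans\vu\leq\alpha=\beta_0$.
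Here $\vg_k=\vn_k-\vw-\alpha\chi^k\vomega$. As $\vn_k^\trans\vz_k=0$ and
$\vu,\vw,\vz_k,\vn_k\geq\vzero$,
\[
 \inner{\vz_k-\vu}{\vg_k}
 =-\vn_k^\trans\vu-\vw^\trans\vz_k+\alpha\chi^k\vomega^\trans(\vu-\vz_k)
 \leq\alpha\chi^k .
\]
Lemma~\ref{lem:energy} yields
$\theta^2\norm{\vz_k-\vu}_2^2\leq2\alpha\chi^k$, and $\alpha\leq4\theta^2$.

For \eqref{eq:response}, take $\mG=\mQ$, $\vu=\vx_0^*$ and
$\beta_k=\alpha\lambda_k$. Then $\beta_k\geq\chi\beta_{k-1}$ by
\eqref{eq:threshold}, and
$\norm{\vu}_{\mQ^2}^2=\norm{\vb}_2^2\leq\alpha^2\leq\beta_0$ by
\eqref{eq:source}. Here $\vg_k=\vn_k-\lambda_k\vomega$, so
\[
 \inner{\mQ(\vz_k-\vu)}{\vg_k}
 =\lambda_k\vomega^\trans(\vb-\mQ\vz_k)-\vn_k^\trans(\vb-\mQ\vz_k)
 \leq\alpha\lambda_k .
\]
Indeed, the first term is at most $\alpha\lambda_k$ by \eqref{eq:mass}, and
$\vn_k^\trans(\vb-\mQ\vz_k)\geq0$ by \eqref{eq:sign} and \eqref{eq:normal}.
Lemma~\ref{lem:energy} yields
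$\norm{\vy_k-\vu}_{\mQ\mM}^2\leq2\alpha\lambda_k$, and $\mM^2\preceq\mQ\mM$.
\end{proof}

\begin{theorem}[Cumulative volume]\label{thm:volume}
For every $K\geq1$, we have $\sum_{k=1}^KV_k\leq4K/\rho$.
\end{theorem}
\begin{proof}
Put
\[
 \vq:=\vb-\chi\mM\vx_0^*=\frac{\theta\vb+\theta^2\vx_0^*}{1+\theta}.
\]
By Lemma~\ref{lem:optimum} with $\rho=0$, this vector is nonnegative and has
mass at most $(\theta\alpha+\theta^2)/(1+\theta)\leq\alpha$. On the
coordinates in $\gS_k$, the update \eqref{eq:iteration} reads
\[
 \theta\vz_k+\lambda_k\vomega
 =\chi\theta\mW\vz_{k-1}+\vq-\chi\mM(\vy_{k-1}-\vx_0^*).
\]
Multiply coordinate $i$ by $\omega_i$ and sum over $i\in\gS_k$. The first
two vectors on the right are nonnegative, so each contributes at most its
total mass. By \eqref{eq:MW}, the mass of the first is at most
$\theta\vomega^\trans\vz_{k-1}$. The third has squared norm at most
$2\alpha\chi^2\lambda_{k-1}\leq2\alpha\lambda_k$, by \eqref{eq:response} and
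\eqref{eq:threshold}. Since $\sum_{i\in\gS_k}\omega_i^2=V_k$, the
Cauchy--Schwarz and arithmetic--geometric mean inequalities give
\begin{align*}
 \theta\vomega^\trans\vz_k+\lambda_kV_k
 &\leq\theta\vomega^\trans\vz_{k-1}+\alpha+\sqrt{2\alpha\lambda_kV_k}\\
 &\leq\theta\vomega^\trans\vz_{k-1}+2\alpha+\tfrac12\lambda_kV_k .
\end{align*}
Sum over $k$. The masses telescope, with $\vz_0=\vzero$ and
$\vz_K\geq\vzero$, so $\sum_{k=1}^K\lambda_kV_k\leq4\alpha K$. Finally,
$\lambda_k\geq\alpha\rho$.
\end{proof}

\subsection{Sparse implementation}\label{sec:implementation}

The average $\vy_k$ is nonzero at every vertex that has ever been active.
The next lemma shows that an iteration need not revisit all of them.

\begin{lemma}[Local discovery]\label{lem:discovery}
For all $k\geq0$, we have
$\gS_{k+1}\subseteq\gT_k:=\{v\}\cup\gS_k\cup\partial\gS_k$.
\end{lemma}
\begin{proof}
Let $i\notin\gT_k$. Since $i\neq v$, we have $b_i\leq\alpha\rho\omega_i$.
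If $k=0$, then $a_{1,i}=b_i-\lambda_1\omega_i\leq0$. Let $k\geq1$. The
vector $\vz_k$ vanishes at $i$ and at its neighbors, so
$(\mW\vz_k)_i=0$ and $(\mM\vy_k)_i=\chi(\mM\vy_{k-1})_i$. By
\eqref{eq:threshold} and \eqref{eq:iteration},
\[
 a_{k+1,i}=\chi a_{k,i}+\theta(b_i-\alpha\rho\omega_i)
           -\chi^2\theta(\mW\vz_{k-1})_i\leq\chi a_{k,i}.
\]
As $i\notin\gS_k$, we have $a_{k,i}\leq0$. Hence $i\notin\gS_{k+1}$.
\end{proof}

We store $\vz_k$ as a list and $\vp_k:=\chi^{-k}\mM\vy_k$ in a balanced
search tree keyed by vertex label, with absent entries equal to zero. We
also keep the scalar $\chi^k$. Initially $\vp_0=\vzero$, and
\eqref{eq:iteration} gives
\begin{equation}\label{eq:lazy}
 \begin{aligned}
 \vp_k&=\vp_{k-1}+\theta\chi^{-k}\mM\vz_k &&(k\geq1),\\
 \va_{k+1}&=\chi\theta(\vz_k-\mM\vz_k)-\chi^{k+1}\vp_k
            +\vb-\lambda_{k+1}\vomega &&(k\geq0).
 \end{aligned}
\end{equation}
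All vectors are held as densities. No square roots arise, because $\vomega$
has density $1$, the source has density $\alpha s_i/d_i$, and
\[
 (1-\theta^2)\frac{(\mM\vz)_i}{\omega_i}
 =\Bigl(\frac{1+\alpha}{2}-\theta^2\Bigr)\frac{z_i}{\omega_i}
  -\frac{1-\alpha}{2d_i}\sum_{j:\,A_{ij}=1}\frac{z_j}{\omega_j}.
\]
To pass from $\vz_k$ to $\vz_{k+1}$, scan the adjacency lists of $\gS_k$ and
query the degrees of the vertices found. This produces $\gT_k$ and the
vector $\mM\vz_k$, which is supported in $\gT_k$. Evaluate both lines of
\eqref{eq:lazy} on $\gT_k$ only, list the positive entries of
$\va_{k+1}/\theta$, and discard the temporary records. By
Lemma~\ref{lem:discovery}, the list is exactly $\vz_{k+1}$. No adjacency
list outside $\gS_k$ is read, and $|\gT_k|\leq1+2V_k$. The step therefore
takes $\bigO(1+V_k)$ graph accesses, arithmetic operations and dictionary
operations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
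If $\rho d_v\geq1$, then $\vzero\leq\vb\leq\alpha\rho\vomega$, so
$F_\rho\geq0=F_\rho(\vzero)$ and the first line returns the optimum. Assume
from now on that $\rho<1/d_v\leq1$.

\emph{Accuracy.} By \eqref{eq:convergence} and the choice of $K$, we have
$\norm{\vz_K-\vx_\rho^*}_2\leq\delta$. Since $\omega_i\geq1$, this implies
$|\vz_K-\vx_\rho^*|\leq\delta\vomega$, and therefore
\[
 \vzero\leq\hx\leq\vx_\rho^*,\qquad \vx_\rho^*-\hx\leq2\delta\vomega .
\]
In particular $\supp\hx\subseteq\gS_\rho^*$, a set of volume at most
$1/\rho$ on which $\vw$ vanishes (Lemma~\ref{lem:optimum}). Expanding the
quadratic around $\vx_\rho^*$ gives
\[
 F_\rho(\hx)-F_\rho(\vx_\rho^*)
 =\tfrac12\norm{\hx-\vx_\rho^*}_{\mQ}^2
 \leq2\delta^2\vol(\gS_\rho^*)\leq2\delta^2/\rho\leq\epsobj .
\]

\emph{Residual.} We have
$\vb-\mQ\hx=\alpha\rho\vomega-\vw+\mQ(\vx_\rho^*-\hx)$. The last term is
entrywise at most $2\delta|\mQ|\vomega\leq\alpha\rho\vomega$ in absolute
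value. So the residual is at most $2\alpha\rho\vomega$ everywhere and is
nonnegative on $\gS_\rho^*$. It is nonnegative elsewhere by \eqref{eq:sign}.

\emph{Work and storage.} Since $\log(1/\delta)=\Lpar\geq\log2$,
\[
 1\leq K\leq1+\theta^{-1}\log(8/\delta^2)=\bigO(\Lpar/\sqrt\alpha).
\]
Computing $\theta$ takes $\bigO(\Lpar)$ operations. By
Theorem~\ref{thm:volume}, the iterations and the output take
$\bigO\bigl(\sum_{k=0}^K(1+V_k)\bigr)=\bigO(K/\rho)$ elementary and
dictionary operations. They therefore create $\bigO(K/\rho)$ records, which
is the storage bound. Each dictionary operation costs
$\bigO(\log(2+K/\rho))$ in the worst case, which gives the work bound.
\end{proof}

\section{PPR Consequences and Discussion}\label{sec:consequences}

\subsection{PPR approximation and general seeds}

\begin{corollary}[Local PPR approximation]\label{cor:ppr}
Let $0<\epsppr<1$. A vector $\hpi\geq\vzero$ with support volume at most
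$2/\epsppr$ and $\vzero\leq\vpi-\hpi\leq\epsppr\mD\one$ can be computed
deterministically in work
\[
 \bigO\!\left(\frac{1}{\epsppr\sqrt\alpha}
       \log^2\frac{2}{\alpha\epsppr}\right).
\]
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:main} with $\rho=\epsppr/2$ and $\epsobj=1$. In both
of its cases, the output satisfies
$\vzero\leq\vb-\mQ\hx\leq\alpha\epsppr\vomega$, the residual condition of
\citet{andersen2006local}. Multiplying by
$\mQ^{-1}=\sum_{j\geq0}(\mI-\mQ)^j\geq\vzero$ gives
$\vzero\leq\vx_0^*-\hx\leq\epsppr\vomega$. Return $\hpi=\mD^{1/2}\hx$.
\end{proof}

\begin{corollary}[Additive cost for a seed distribution]\label{cor:seeds}
Let $\vs$ be a probability distribution given as a list of its $h$ nonzero
entries. The output guarantees of Theorem~\ref{thm:main} can be met
deterministically in $\softO(h+1/(\rho\sqrt\alpha))$ work.
\end{corollary}
\begin{proof}
Store $\vs$ in a search tree and form $\gB:=\{i:s_i>\rho d_i\}$. If $\gB$ is
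empty, then $\vb\leq\alpha\rho\vomega$ and zero is optimal. Otherwise
$\rho<1$ and $|\gB|\leq1/\rho$. Sections~\ref{sec:geometry}
and~\ref{sec:analysis} use the source only through \eqref{eq:source}, which
still holds. Lemma~\ref{lem:discovery} holds with $\gB$ in place of $\{v\}$,
because $b_i\leq\alpha\rho\omega_i$ outside $\gB$. This adds $\bigO(1/\rho)$
dictionary operations to each step, and the rest of the proof of
Theorem~\ref{thm:main} is unchanged.
\end{proof}

\subsection{Discussion}

The initial threshold is large enough for the response bound
\eqref{eq:response} to hold at $k=0$. The inequality
$\lambda_k\geq\chi\lambda_{k-1}$ then carries this bound from each step to
the next, which replaces the stage invariants. The same slow decay keeps
vertices away from the current support inactive, which replaces the
threshold search.

Like the theorem it reproves, Theorem~\ref{thm:main} counts exact
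arithmetic operations. \citet{zhou2026accelerated} also proves a
bit-complexity bound for a rounded algorithm and a randomized bound that
adapts to the optimal support. Those are separate results, and we have not
reproved them.

\end{document}
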